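# A short proof of the Yoneda lemma and free cocompletion in simplicial type theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gratzer, Weinberger and Buchholtz constructed the Yoneda embedding in simplicial type theory and proved the functorial Yoneda lemma and the universal property of presheaf categories. We give a simpler proof of these results. Its one tool is that a map between comma families is an equivalence if it is one on objects. This replaces the free fibrations, Kan extension formulas and zigzag computations of the original proof. We also use only part of the original axioms for twisted arrows.

## 1. Introduction

Simplicial type theory [RS] is homotopy type theory with a directed interval. Certain types are $(\infty,1)$-categories, called simply *categories*, and every function is a functor. We work in the modal version of [GWB25].

A term is *crisp* if it depends only on $\flat$-annotated variables. An **object** of a crisp type is a crisp element. In contrast, "for all $x:A$" always means unrestricted quantification. In the simplicial model, objects are vertices, while variables range over simplices of all dimensions.

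Let $\mathcal S$ be the category of small groupoids. For a crisp category $C$, put $\widehat C=(C^{op}\to\mathcal S)$. Let $\Phi_C(a,c)$ be the fibre of the twisted arrow projection $\mathrm{Tw}\,C\to C^{op}\times C$. An object $c$ of $C$ gives an object $c^\circ$ of $C^{op}$.

**Theorem** ([GWB25, §§3.1, 3.2, 4.3]). *Let $C$ be a crisp, locally small category.*

1. *The family $\Phi_C$ is covariant and defines a functor $y:C\to\widehat C$, $yc=\Phi_C(-,c)$. For each object $c$, the identity $1_c:\Phi_C(c^\circ,c)$ induces equivalences $\hom(c,-)\simeq\Phi_C(c^\circ,-)$ and $\hom(c^\circ,-)\simeq\Phi_C(-,c)$.*
2. *The map $\hom(c,d)\to\hom(yc,yd)$ is an equivalence for all $c,d:C$.*
3. *There is an isomorphism $X(a)\cong\Phi_{\widehat C}(y^{op}a,X)$ of functors of $(a,X):C^{op}\times\widehat C$. On representables it is the action of $y$ on twisted arrows.*
4. *If $C$ is small, then $\widehat C$ is cocomplete. For every crisp, locally small, cocomplete category $E$, restriction $y^*:\mathrm{Cocont}(\widehat C,E)\to E^C$ is an equivalence.*

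Local smallness is a standing assumption in [GWB25].

### Previous work

For quasi-categories these results are due to Lurie [L, §§5.1, 5.5.2]; see also Cisinski [C]. In simplicial type theory, Riehl and Shulman [RS] proved a Yoneda lemma for covariant families, formalized in [KRW]. It involves neither a presheaf category nor a Yoneda functor. The category $\mathcal S$ was constructed in [GWB24]. Like [GWB25], we start from these two results. In a different directed type theory, [CN] proves a Yoneda bijection without naturality.

The only proof of the Theorem in simplicial type theory that I know is that of [GWB25]. For part 3, it compares both sides with the free covariant family on $\mathrm{Tw}\,C\to C^{op}\times\widehat C$. Computing that family requires a formula for left Kan extensions, which in turn uses right adjoints to evaluation and an adjoint criterion proved with cartesian fibrations. Two inverses are then checked by zigzags in a groupoid reflection. Part 4 further uses limit preservation by the Yoneda embedding and a passage from $E$ to its arrow category.

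### What is new

The contribution is the proof. We show directly that maps of comma families can be tested on objects (Lemma 3). It follows in a few lines that restriction

$$\Big(\prod_{X:\widehat C}X(a)\to G(X)\Big)\longrightarrow\Big(\prod_{c:C}\Phi_C(a,c)\to G(yc)\Big)$$

is an equivalence for **all** $a$ and $G$, crisp or not (Lemma 6). This equivalence supplies the isomorphism in part 3, the adjunction units in part 4, and the full faithfulness of $y^*$.

Of the machinery listed above, only the adjoint criterion remains, as a short corollary of Lemma 3. We also drop two assumptions of [GWB25]:

- the symmetry $\mathrm{tw}\cong\mathrm{tw}\circ\mathrm{op}$ and its laws;
- the naturality in $n$ of the universal twisted $n$-simplex, whose statement requires joins.

From [GWB25] we take only the framework. Every lemma of that paper that we need is proved below.

## 2. Framework

### Axioms

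We use univalent type theory with higher inductive types and the modalities $\flat,\sharp,\mathrm{op},\mathrm{tw}$ of [GWB25, §2]. Modalities commute with $\Sigma$-types and identity types, so $\flat$ preserves pullbacks. Induction on numbers and paths is available for crisp variables [Sh]. We use the following axioms and standard consequences of them. All but (A5) come from [RS] and [GWB24].

**(A1) Interval.** The set $\mathbb I$ is a bounded, totally ordered lattice. Put
$$\Delta^n=\{t:\mathbb I^n\mid t_1\ge\dots\ge t_n\},\qquad \Lambda=\{t:\Delta^2\mid t_1=1\text{ or }t_2=0\}.$$
Vertices are numbered $0,\dots,n$, starting at the origin. The type $\hom_A(x,x')$ consists of maps $\mathbb I\to A$ with the given endpoints. A type $A$ is *Segal* if $A^{\Delta^2}\to A^\Lambda$ is an equivalence. It is a *category* if, in addition, its paths are equivalent to its isomorphisms. It is a *groupoid* if $A\to A^{\mathbb I}$ is an equivalence. By the duality axiom, each $\Delta^n$ is a category, and subtypes of $\mathbb I^n$ have propositional hom types.

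**(A2) Opposites.** The modality $\mathrm{op}$ is an involution preserving objects, and there is an equivalence $\nu:\Delta^n\to(\Delta^n)^{op}$ with $\nu(k)=(n-k)^\circ$. Thus opposites of categories are categories, and $\alpha\mapsto\alpha^{op}\nu$ is an equivalence $\flat(\Delta^n\to C)\simeq\flat(\Delta^n\to C^{op})$. For a crisp arrow $g:\hom(c,d)$ we denote the result by $g^\circ:\hom(d^\circ,c^\circ)$.

**(A3) Discreteness.** For a crisp groupoid $Z$, the map $\flat Z\to Z$ is an equivalence. In particular, proofs of crisp propositions may be taken to be crisp.

**(A4) Simplices detect equivalences.** A crisp map $A\to B$ is an equivalence if $\flat(A^{\Delta^n})\to\flat(B^{\Delta^n})$ is one for each crisp $n$.

**(A5) Twisted arrows.** Let $l,r:\Delta^n\to\Delta^{2n+1}$ be the front and back faces. There is a crisp map $\eta_n:\Delta^n\to\mathrm{Tw}\,\Delta^{2n+1}$ over $(l^{op}\nu,r)$ such that, for each crisp category $C$, the map
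$$\flat(\Delta^{2n+1}\to C)\to\flat(\Delta^n\to\mathrm{Tw}\,C),\qquad\sigma\mapsto\mathrm{Tw}(\sigma)\circ\eta_n,$$
is an equivalence.

**(A6) Spaces.** Each universe $\mathcal U_i$ has a crisp subtype $\mathcal S_i$ which is a category. Its tautological family is covariant, as defined below, and transport gives $\hom(Z,Z')\simeq(Z\to Z')$, compatibly with composition. Every crisp covariant family $B\to\mathcal U_i$ with $B:\mathcal U_i$ factors through $\mathcal S_i$.

**(A7) Full subcategories.** A crisp predicate on the objects of a crisp category determines a full subcategory with exactly those objects. A crisp functor factors through it if it does so on objects.

### Facts from Riehl and Shulman

A family $M$ over $B$ is *covariant* if evaluation $\prod_{t:\mathbb I}M(bt)\to M(b0)$ is an equivalence for all $b:\mathbb I\to B$. This defines transport $b_*:M(b0)\to M(b1)$. *Contravariance* is defined by evaluation at $1$.

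We use the following facts and their duals [RS, §§5–10]. For the comparison with the strict hom types used there, see [BW, §2.4].

**(R1)** Segal types and categories are closed under pullbacks and under $D\mapsto D^A$. We have $\hom(F,G)\simeq\prod_a\hom(Fa,Ga)$. If $D$ is Segal, arrows in $D^{\mathbb I}$ are commutative squares.

**(R2)** Covariant families are stable under reindexing, their fibres are groupoids, and fibrewise maps commute with transport. Over a Segal base their total types are Segal, and $\hom(b,-)$ is covariant with transport given by composition.

**(R3)** Let $Q$ be covariant over $B$. If $b$ is initial, meaning that all $\hom(b,b')$ are contractible, then evaluation $\prod_{b'}Q(b')\to Q(b)$ is an equivalence. If $B$ is Segal and $b$ is arbitrary, evaluation at $\mathrm{id}_b$ is an equivalence $\big(\prod_{b'}\hom(b,b')\to Q(b')\big)\to Q(b)$.

**(R4)** If $M$ is contravariant and $Z$ is a groupoid, then $b\mapsto(M(b)\to Z)$ is covariant. This is the dual of [RS, Theorem 8.31].

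### Universal elements

Let $M$ be covariant over a Segal type $B$. An element $x:M(b)$ is *universal* if $g\mapsto g_*x$ is an equivalence $\hom(b,b')\to M(b')$ for all $b'$. For such $x$ and any covariant $Q$, (R2) and (R3) give:

**(U)** Evaluation at $x$ is an equivalence $\big(\prod_{b'}M(b')\to Q(b')\big)\to Q(b)$. A fibrewise map $M\to Q$ is an equivalence exactly when it sends $x$ to a universal element.

If $B$ is a category, universal pairs $(b,x)$ form a proposition: any two are related by an isomorphism, hence by a path.

A *universal arrow* from $d$ to a functor $U:B\to D$ is a universal element of $\hom(d,U-)$. A functor $L$ is *left adjoint* to $U$ if there are universal arrows $d\to ULd$ for all $d:D$.

## 3. Testing on objects

The first two lemmas are standard. Lemma 1 is Joyal's retraction argument (compare [dJKL]), and Lemma 2 follows [GWB25, §2.4]. Recall that a union of two subtypes is their pushout over their intersection.

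**Lemma 1.** *If $C$ is Segal, restriction to the front and back faces is an equivalence $C^{\Delta^{p+q}}\to C^{\Delta^p}\times_C C^{\Delta^q}$.*

*Proof.* We may assume $p,q\ge1$. The target is $C^W$, where $W=\{t\mid t_p=1\text{ or }t_{p+1}=0\}$ is the union of the faces. The maps $t\mapsto(t,(t_p,t_{p+1}))$ and
$$(t,(x,z))\mapsto(t_1\vee x,\dots,t_p\vee x,\ t_{p+1}\wedge z,\dots,t_{p+q}\wedge z)$$
exhibit $W\subseteq\Delta^{p+q}$ as a retract of $\Delta^{p+q}\times\Lambda\subseteq\Delta^{p+q}\times\Delta^2$. Restriction along the latter inclusion is an equivalence because $C$ is Segal. ∎

**Lemma 2.** *Let $F:A\to B$ be a crisp map of Segal types. Then $F$ is an equivalence in either of the following cases.*

*(a) The maps $\flat A\to\flat B$ and $\flat(A^{\mathbb I})\to\flat(B^{\mathbb I})$ are equivalences.*

*(b) Both types are categories, $F$ is surjective on objects, and $F$ induces equivalences on hom types between objects.*

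*Proof.* (a) By Lemma 1, $\flat(A^{\Delta^n})$ is naturally an iterated pullback of copies of $\flat(A^{\mathbb I})$ over $\flat A$. Apply (A4).

(b) The map $F$ induces equivalences on isomorphisms between objects, hence on paths. So $\flat A\to\flat B$ is a surjective embedding. The fibres of $\flat(A^{\mathbb I})\to\flat A\times\flat A$ are the types $\flat\hom(a,a')$, so (a) applies. ∎

**Sizes.** Fix $\mathcal S=\mathcal S_i$, and call a type *small* if it is equivalent to one in $\mathcal U_i$. For $j>i$, (A6) and Lemma 2(b) identify $\mathcal S$ with the full subcategory of small groupoids in $\mathcal S_j$. By (A7), a crisp covariant family over a base of any size therefore lands in $\mathcal S$ once its fibres at objects are small.

**Definition.** Let $A,B$ be crisp Segal types. A crisp family $R$ over $A\times B$ is a *module* if $R(-,b)$ is contravariant for all $b$, $R(a,-)$ is covariant for all $a$, and the total type of $R$ is Segal.

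We need two examples.

- The *comma family* $\hom_D(Ka,Ub)$, for crisp functors $K,U$ into a Segal type $D$. Its total type is the pullback $(A\times B)\times_{D\times D}D^{\mathbb I}$.
- A crisp covariant family over $B$, with $A=1$.

The next lemma is the synthetic counterpart of the fibrewise criterion for bifibrations; see [L, §2.4.7] and [St].

**Lemma 3.** *Let $\varphi:R\to R'$ be a crisp fibrewise map of modules. If $\varphi_{a,b}$ is an equivalence for all objects $a,b$, then it is an equivalence for all $a:A$ and $b:B$.*

*Proof.* Apply Lemma 2(a) to the total types. The condition on objects holds by hypothesis. For the condition on arrows, fix crisp $a:\mathbb I\to A$ and $b:\mathbb I\to B$. Call a subtype $T\subseteq\mathbb I^2$ *good* if $\varphi$ induces an equivalence
$$\prod_{(s,t):T}R(as,bt)\to\prod_{(s,t):T}R'(as,bt).$$
We must show that the diagonal is good. Restriction of sections commutes with $\varphi$, so we can proceed as follows.

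1. The corners are good, by hypothesis.
2. The edge $\{s=0\}$ is good, because restriction to $(0,0)$ is an equivalence by covariance. The edge $\{t=1\}$ is good, by restriction to $(1,1)$ and contravariance.
3. Their union is good, since sections over it form a pullback over the fibre at $(0,1)$.
4. The triangle $\{s\le t\}$ is good. That union is its inner horn, and restriction to the horn is an equivalence because the total types and the base are Segal.
5. Restriction from the triangle to the diagonal is the product over $s$ of the maps $\prod_{t\ge s}R(as,bt)\to R(as,bs)$. The element $s$ is initial in $\{t\mid t\ge s\}$, through the arrows $v\mapsto s\vee(v\wedge t)$. So these maps are equivalences by (R3), and likewise for $R'$.

Hence the diagonal is good. ∎

The Segal condition on total types cannot be omitted. The inclusion of "$s=0$ or $t=1$" in "$s\le t$" satisfies all the other hypotheses, but is not an equivalence in simplicial spaces.

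**Corollary 4.** *Let $U:B\to D$ be a crisp functor of categories.*

*(a) Let $\xi_a:\hom(Ka,ULa)$ be a crisp family of arrows indexed by a category $A$. If $\xi_a$ is universal for each object $a$, then it is universal for all $a:A$.*

*(b) If each object of $D$ admits a universal arrow to $U$, then $U$ has a crisp left adjoint.*

*Proof.* (a) Apply Lemma 3 to the map $\hom(La,b)\to\hom(Ka,Ub)$ given by $g\mapsto Ug\circ\xi_a$.

(b) Let $T$ be the full subcategory of $\sum_{d,b}\hom(d,Ub)$ on the universal arrows. The projection $T\to D$ is surjective on objects. For objects $(d,b,\xi)$ and $(d',b',\xi')$ of $T$, the arrows between them over $\alpha:\hom(d,d')$ form the type
$$\sum_{\beta:\hom(b,b')}\big(U\beta\circ\xi=\xi'\circ\alpha\big).$$
This is contractible because $\xi$ is universal. By Lemma 2(b), $T\to D$ is an equivalence. Its inverse gives a crisp family $\xi_d:\hom(d,ULd)$ that is universal at objects. Apply (a). ∎

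Part (b) is the adjoint criterion of [GWB25, §4.1]. It is also used in [GWB26, §2.4], in a theory without twisted arrows.

## 4. Twisted arrows

By modal induction and path induction, the family $\Phi_C$ is generated by the elements $[x]=(\mathrm{mod}_{\mathrm{tw}}(x),\mathrm{refl})$. For crisp $f:C\to D$, the rule $[x]\mapsto[fx]$ defines maps
$$\Phi_f:\Phi_C(a,c)\to\Phi_D(f^{op}a,fc)$$
for all $a,c$. The same induction shows that their total map is $\mathrm{Tw}(f)$ and that $\Phi_g\Phi_f=\Phi_{gf}$. The latter equation lies over the identification $g^{op}f^{op}a=(gf)^{op}a$, which is reflexivity at $a=c^\circ$.

In this notation, (A5) provides a crisp section $u_n:\prod_t\Phi_{\Delta^{2n+1}}(l^{op}\nu t,rt)$ such that
$$\sigma\mapsto(\sigma^{op}l^{op}\nu,\ \sigma r,\ \Phi_\sigma\circ u_n)\tag{1}$$
is an equivalence from $\flat(\Delta^{2n+1}\to C)$ to $\flat\sum_{a,c}\prod_{t:\Delta^n}\Phi_C(at,ct)$. Here $a$ and $c$ range over $n$-simplices of $C^{op}$ and $C$.

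Take $n=0$ and pass to fibres over objects $c,d$. We obtain equivalences
$$\kappa:\flat\hom(c,d)\simeq\flat\Phi_C(c^\circ,d),\qquad\kappa(g)=\Phi_g(u_0),\qquad\text{with}\quad\Phi_f(\kappa g)=\kappa(fg).\tag{2}$$
Put $1_c=\kappa(\mathrm{id}_c)$, so that $\Phi_f(1_c)=1_{fc}$. By (A1) and (2),
$$\flat\Phi_{\Delta^k}(i^\circ,j)\text{ is a proposition for all vertices }i,j.\tag{3}$$
This observation replaces the naturality axiom for $\eta_n$.

**Proposition 5.** *For every crisp category $C$, the family $\Phi_C$ is covariant. For each object $c$, the element $1_c$ is universal for both $\Phi_C(c^\circ,-)$ and $\Phi_C(-,c)$.*

*Proof.* Put $B=C^{op}\times C$. Call a crisp pointed type $(K,o)$ *tame* if, for every crisp $b:K\to B$, evaluation $\flat\prod_{t:K}\Phi_C(bt)\to\flat\Phi_C(bo)$ is an equivalence. All shapes below are pointed at the origin.

*Simplices are tame.* By (1), it suffices to show that
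$$\sigma\mapsto\big(\sigma^{op}l^{op}\nu,\ \sigma r,\ \Phi_\sigma(u_n0)\big)$$
is an equivalence onto $\flat\sum_{a,c}\Phi_C(a0,c0)$. We suppress transport along the fixed path $\nu0=n^\circ$, which commutes with $\Phi_\sigma$ by path induction.

Let $m$ be the edge of $\Delta^{2n+1}$ from $l(n)$ to $r(0)$. Then $u_n0=\kappa(m)$ by (3), so $\Phi_\sigma(u_n0)=\kappa(\sigma m)$ by (2). Our map is therefore the composite of
$$\sigma\mapsto(\sigma l,\sigma r,\sigma m)\qquad\text{and}\qquad(\alpha,\beta,g)\mapsto(\alpha^{op}\nu,\beta,\kappa g).$$
The first is an equivalence onto $\flat\sum_{\alpha,\beta}\hom(\alpha n,\beta0)$, by Lemma 1 applied twice. The second is an equivalence by (A2) and (2).

*Covariance.* We use the usual decomposition of a prism. By two-out-of-three, restriction along a pointed map of tame types is an equivalence on crisp sections. Sections over a union form a pullback. Hence $K_1\cup K_2$ is tame whenever $K_1$, $K_2$ and $K_1\cap K_2$ are.

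Give $\mathbb I\times\Delta^n$ coordinates $(s,t)$, put $t_{n+1}=0$, and let $V_k=\{s\ge t_{k+1}\}$. Then $V_0\cong\Delta^{n+1}$. Since the order is total,
$$V_k=V_{k-1}\cup\{t_k\ge s\ge t_{k+1}\}\qquad(1\le k\le n).$$
The second piece is a copy of $\Delta^{n+1}$ and meets the first in $\{s=t_k\}\cong\Delta^n$. By induction, $V_n=\mathbb I\times\Delta^n$ is tame.

Restriction of crisp sections from $\mathbb I\times\Delta^n$ to $\{0\}\times\Delta^n$ is thus an equivalence for each $n$. By (A4), so is
$$\sum_{b:\mathbb I\to B}\ \prod_s\Phi_C(bs)\to\sum_{b:\mathbb I\to B}\Phi_C(b0).$$
This says that $\Phi_C$ is covariant.

*Universality.* For each crisp $g:\hom(c,d)$ we claim that
$$g_*(1_c)=\kappa(g)=(g^\circ)_*(1_d).$$
For the tautological arrow from $0$ to $1$ in $\mathbb I$, this holds by (3). The general case follows by applying $\Phi_g$, which commutes with transport and with $\kappa$.

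By (2), (A2) and (A3), the maps $\hom(c,-)\to\Phi_C(c^\circ,-)$ and $\hom(d^\circ,-)\to\Phi_C(-,d)$ induced by $1_c$ and $1_d$ are therefore equivalences at objects. By Lemma 3 they are equivalences everywhere. ∎

If $C$ is locally small, the fibres of $\Phi_C$ at objects are small, so $\Phi_C$ lands in $\mathcal S$. This proves **part 1** of the Theorem.

## 5. The Yoneda lemma

Write $\Phi=\Phi_C$, and let $\mathrm{ev}_a:\widehat C\to\mathcal S$ be evaluation at $a$. Thus $\mathrm{ev}_a\circ y=\Phi(a,-)$. By (R1) and (A6),
$$\hom(X,Y)\simeq\prod_a\big(X(a)\to Y(a)\big),$$
and transport in $\mathrm{ev}_a$ along an arrow $x$ is its component $x_a$.

Let $c$ be an object. Since $1_c$ is universal for $\Phi(-,c)$, (U) shows that
$$\hom(yc,X)\to X(c^\circ),\qquad x\mapsto x_{c^\circ}(1_c),\tag{4}$$
is an equivalence for all $X$. In other words, $1_c:\mathrm{ev}_{c^\circ}(yc)$ is also universal for $\mathrm{ev}_{c^\circ}$.

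**Proof of part 2.** For objects $c,d$, the composite of $\hom(c,d)\to\hom(yc,yd)$ with (4) is $g\mapsto g_*(1_c)$. This is an equivalence by Proposition 5. Apply Lemma 3. ∎

**Lemma 6 (restriction).** *Let $\mathcal S'$ be $\mathcal S$ or a larger category of spaces. For all $a:C^{op}$ and all $G:\widehat C\to\mathcal S'$, restriction along $y$ is an equivalence*
$$\Big(\prod_{X:\widehat C}X(a)\to G(X)\Big)\to\Big(\prod_{c:C}\Phi(a,c)\to G(yc)\Big).$$

*Proof.* The two sides are the comma families $\hom(\mathrm{ev}_a,G)$ and $\hom(\mathrm{ev}_a\circ y,G\circ y)$ in the variables $(a,G)$. By Lemma 3 we may assume that $a=c^\circ$ for an object $c$. Then $1_c$ is universal for both $\mathrm{ev}_a$ and $\Phi(a,-)$. By (U), evaluation at $1_c$ identifies both sides with $G(yc)$, and it commutes with restriction. ∎

**Proof of part 3.** Apply Proposition 5 to $\widehat C$, and choose $\mathcal S'$ large enough to contain the values of $\Phi_{\widehat C}$. For $a:C^{op}$ put $G_a(X)=\Phi_{\widehat C}(y^{op}a,X)$. By Lemma 6, the maps $\Phi_y:\Phi(a,c)\to G_a(yc)$ extend uniquely to maps
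$$\theta_{a,X}:X(a)\to\Phi_{\widehat C}(y^{op}a,X).$$

At an object $a=c^\circ$, the map $\theta_{a,-}$ sends the universal element $1_c$ of $\mathrm{ev}_a$ to the universal element $1_{yc}$ of $G_a$. So it is an equivalence by (U).

Now $\theta$ is a crisp map of covariant families over $C^{op}\times\widehat C$. By Lemma 3 it is an equivalence for all $a$ and $X$. By (R1) and (A6) it is a natural isomorphism. ∎

## 6. Free cocompletion

A *colimit* of $K:J\to E$ is a universal arrow from $K$ to $\mathrm{const}:E\to E^J$. Explicitly, it is a cocone $\tau:\prod_j\hom(Kj,e_0)$ that induces equivalences $\hom(e_0,e)\simeq\prod_j\hom(Kj,e)$ for all $e$.

A crisp category is *cocomplete* if every crisp diagram indexed by a small category has a colimit. By Corollary 4(b), this is equivalent to asking that the functors $\mathrm{const}$ have left adjoints. A crisp functor is *cocontinuous* if it preserves these colimits, and $\mathrm{Cocont}(\widehat C,E)$ is the full subcategory on such functors.

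From now on $C$ is small. We follow the classical nerve and realization argument, which goes back to Kan.

**The category $\widehat C$ is cocomplete.** Let $J$ be a small crisp category. For crisp $K:J\to\mathcal S$, the groupoid reflection [RSS] of $\sum_jKj$ is a small crisp groupoid. By its universal property, it is a colimit of $K$. Corollary 4(b) then gives colimits of all diagrams $J\to\mathcal S$, crisp or not.

For $K:J\to\widehat C$, put $X(a)=\operatorname{colim}_jKj(a)$. The product over $a$ of the equivalences $(X(a)\to Y(a))\simeq\prod_j(Kj(a)\to Y(a))$ shows that $X$ is a colimit of $K$.

**Lemma 7 (density).** *Let $X$ be an object of $\widehat C$. Let $J=\sum_{c:C}\hom(yc,X)$, with projection $p:J\to C$. Then $J$ is a small crisp category, and the cocone $\tau_{(c,x)}=x$ exhibits $X$ as the colimit of $yp$.*

*Proof.* The type $J$ is a category by (R1). It is small because $\hom(yc,X)\simeq\prod_a(\Phi(a,c)\to X(a))$. For $a:C^{op}$ and $Z:\mathcal S$, the cocone gives a map
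$$\big(X(a)\to Z\big)\to\prod_{j:J}\big(\Phi(a,pj)\to Z\big).\tag{5}$$
Its source and target are the comma families $\hom(X(a),Z)$ and $\hom(\Phi(a,p-),\mathrm{const}\,Z)$. By Lemma 3, to show that (5) is an equivalence we may assume that $a=d^\circ$ for an object $d$.

The target is then
$$\prod_{c:C}\Big(\Phi(d^\circ,c)\to\big(\hom(yc,X)\to Z\big)\Big).$$
By (R4) and (U), evaluation at $1_d$ identifies it with $\hom(yd,X)\to Z$. Under this identification, (5) is precomposition with the equivalence (4).

So (5) is an equivalence for all $a$ and $Z$. Given $Y:\widehat C$, put $Z=Y(a)$ and take the product over $a$. This gives $\hom(X,Y)\simeq\prod_j\hom(ypj,Y)$. ∎

**The nerve.** Let $E$ be as in part 4 and let $f:C\to E$ be crisp. Define $N_f:E\to\widehat C$ by $N_f(e)(a)=\Phi_E(f^{op}a,e)$. The maps $\Phi_f$ give arrows $\xi_c:\hom(yc,N_f(fc))$.

For an object $c$, the composite of the induced map $\hom(fc,e)\to\hom(yc,N_fe)$ with (4) is $g\mapsto g_*(1_{fc})$. This is an equivalence by Proposition 5. Hence, by Corollary 4(a),
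$$\xi_c\text{ is a universal arrow from }yc\text{ to }N_f\text{ for all }c:C.\tag{6}$$

**Proof of part 4.** We record two facts. First, for every $H:\widehat C\to\widehat C$, restriction is an equivalence
$$\hom(\mathrm{id},H)\simeq\hom(y,Hy).\tag{7}$$
This is the product over $a$ of Lemma 6 with $G=\mathrm{ev}_a\circ H$.

Second, suppose we have $F:\widehat C\to E$, $N:E\to\widehat C$ and $\zeta:\hom(\mathrm{id},NF)$. Define $\psi:\hom(FX,e)\to\hom(X,Ne)$ by $\psi(g)=Ng\circ\zeta_X$. By the dual of (R2), any cocone from a diagram $K$ to $X$ gives a commutative square
$$\begin{array}{ccc}\hom(FX,e)&\xrightarrow{\ \psi\ }&\hom(X,Ne)\\ \downarrow&&\downarrow\\ \prod_j\hom(FKj,e)&\xrightarrow{\ \psi\ }&\prod_j\hom(Kj,Ne).\end{array}\tag{8}$$
If $\zeta$ makes $F$ a left adjoint, both horizontal maps are equivalences. So left adjoints preserve all colimits.

*Every cocontinuous $F$ is a left adjoint.* Put $N=N_{Fy}$. By (7), the family $\xi$ extends to a crisp $\zeta:\hom(\mathrm{id},NF)$. For an object $X$, form the square (8) with the cocone of Lemma 7. Three of its sides are equivalences: the bottom by (6), the right by Lemma 7, and the left by cocontinuity. Hence $\zeta_X$ is universal. By Corollary 4(a), it is universal for all $X$.

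*The functor $y^*$ is fully faithful on objects.* With $F,N,\zeta$ as just constructed and any $F':\widehat C\to E$, consider the commutative square
$$\begin{array}{ccc}\prod_X\hom(FX,F'X)&\xrightarrow{\ \psi\ }&\prod_X\hom(X,NF'X)\\ \downarrow&&\downarrow\\ \prod_c\hom(Fyc,F'yc)&\xrightarrow{\ \psi\ }&\prod_c\hom(yc,NF'yc),\end{array}$$
whose vertical maps are restrictions. The horizontal maps are equivalences because $F$ is left adjoint to $N$. The right map is (7). So the left map, $\hom(F,F')\to\hom(Fy,F'y)$, is an equivalence.

*The functor $y^*$ is surjective on objects.* Let $f:C\to E$ be crisp, and let $X$ be an object of $\widehat C$. Lemma 7, statement (6) and the cocompleteness of $E$ give, for all $e$,
$$\hom(X,N_fe)\simeq\prod_j\hom(ypj,N_fe)\simeq\prod_j\hom(fpj,e)\simeq\hom(\operatorname{colim}fp,\,e).$$
By (U), $X$ admits a universal arrow to $N_f$. By Corollary 4(b), $N_f$ has a crisp left adjoint $L$, which is cocontinuous by (8).

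For all $c:C$, both the unit $yc\to N_fLyc$ and $\xi_c:yc\to N_ffc$ are universal arrows. Universal pairs are unique, so $Lyc=fc$. Function extensionality gives $Ly=f$.

By Lemma 2(b), $y^*$ is an equivalence. ∎
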